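\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Ob}{\overline{O}}
\newcommand{\Eb}{\overline{E}}

\title{Irreducibility and Compositions of Skew Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McNamara and van Willigenburg defined a composition $D\circ_W E$ of skew diagrams and conjectured that it governs all equalities of skew Schur functions. They proved that it produces equalities under an extra assumption, Hypothesis V, and conjectured that this assumption can be dropped. We prove the latter conjecture, using the irreducibility of connected skew Schur functions to reduce the problem to a comparison of zero sets. We also show that a connected diagram is a composition exactly when its boundary is periodic outside two residue classes. Finally, we prove the conjectured determinantal formula for $s_{D\circ_W E}$, with an explicit sign.
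\end{abstract}

\maketitle

\section{Introduction}

Two skew diagrams $F$ and $F'$ are \emph{equivalent}, written $F\sim F'$, if their skew Schur functions $s_F$ and $s_{F'}$ are equal. Every diagram is equivalent to its $180^\circ$ rotation $F^*$. In this paper, we study the construction that is expected to produce all other equivalences between connected diagrams.

Billera, Thomas, and van Willigenburg \cite{BTvW} classified the equivalences between ribbons, and Reiner, Shaw, and van Willigenburg \cite{RSvW} gave several constructions for other shapes. McNamara and van Willigenburg \cite{MvW} unified these in one operation $D\circ_W E$, where $E$ and $W$ satisfy four conditions, Hypotheses I--IV. They conjectured that two connected diagrams are equivalent if and only if they differ by rotating factors of an iterated composition. Their proof of the ``if'' direction needs a fifth condition, Hypothesis V, and \cite[Conjecture 3.26]{MvW} asserts that the underlying identity holds without it. Yeats \cite{Yeats} obtained further cases of the equivalence $D\circ_W E\sim D^*\circ_W E$, for $D$ a rectangle with one corner removed and under a different restriction on $E$. We prove Conjecture 3.26, and with it the whole ``if'' direction. We do not prove the ``only if'' direction. (See \cite{JinLi} for recent work on it.)

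Our use of irreducibility has a parallel in work of Liu and Weselcouch \cite{LW} on $P$-partitions. They use power sum expansions to show that connected, naturally labeled posets have irreducible generating functions, and then use irreducibility to decide when two such functions are equal. They apply this to tell posets apart, whereas we use irreducibility to prove equalities: an irreducible polynomial is determined up to a scalar by its zero set. The irreducibility of $s_F$ for connected $F$ is due to \cite{RSvW}. We give a proof that also parametrizes the zero set by quotients of two polynomials with prescribed supports, in the manner of classical Pad\'e approximation.

Such a quotient is unchanged if its numerator and denominator are multiplied by the same series in $x^g$. If the supports are periodic modulo $g$ outside two residue classes, only the supports in those two classes are affected. This yields equivalences between what we call \emph{periodic diagrams}. We then show that the periodic diagrams are exactly the compositions allowed by Hypotheses I--IV.

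The paper is arranged as follows. Section 2 contains background; Section 3 describes the zero set of $s_F$; Section 4 proves the equivalences between periodic diagrams; Section 5 identifies these diagrams with compositions and removes Hypothesis V; and Section 6 proves the determinantal identity.

\section{Preliminaries}

We first fix notation for diagrams and recall the composition operation. For more background, see \cite{MvW, EC2}. We write $[a,b]$ for an interval of integers. For a statement $P$, we write $[P]$ for $1$ if $P$ is true and $0$ otherwise.

\subsection{Skew diagrams and codes}

We give a cell the coordinates $(k,i)$, where $k$ is its \emph{diagonal} (or content) and $i$ is its \emph{height}, that is, its row counted upward. The cells one position east, north, and southeast of $(k,i)$ are then $(k+1,i)$, $(k+1,i+1)$, and $(k,i-1)$. Diagrams are considered up to translation.

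A \emph{code} of length $N$ is a pair $(A,B)$ of subsets of $[0,N]$ of the same size (compare \cite{StanleyRank}). Write $A(k)=|A\cap[0,k]|$, and similarly $B(k)$. The \emph{depth} of the code is $d(k)=A(k)-B(k)$. If the depth is never negative, the code describes the skew diagram
\[F=\{(k,i): B(k)<i\le A(k)\},\]
which has $d(k)$ cells on diagonal $k$. If $A=\{a_1<a_2<\cdots\}$ and $B=\{b_1<b_2<\cdots\}$, then the row of height $i$ occupies diagonals $a_i,\dots,b_i-1$. Connected diagrams with $N\geq 1$ diagonals correspond bijectively to codes of length $N$ with $d(k)\geq1$ for $0\le k<N$. We denote the code and depth of such a diagram by $(A_F,B_F)$ and $d_F$.

It is useful to record a code as a single set. A \emph{slot} is a symbol $k^+$ or $k^-$, and $k$ is its \emph{position}. Adding an integer to a slot, or intersecting a set of slots with an interval, refers to positions. The \emph{slot set} of $(A,B)$ is
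\[S=\{a^+:a\in A\}\cup\{c^-:c\in[0,N]\setminus B\}.\]
In this way codes of length $N$ correspond to sets of $N+1$ slots in $[0,N]$, and
\[d(k)=|S\cap[0,k]|-k-1.\]
We write $S_F$ for the slot set of $F$. The \emph{reflection} $(k,i)\mapsto(k,k+2-i)$ interchanges east with north and southeast with northwest. It changes the sign of every slot.

\subsection{Skew Schur functions}

Let $\Lambda=\C[h_1,h_2,\dots]=\C[p_1,p_2,\dots]$, with $h_0=1$ and $h_k=0$ for $k<0$. For a code $(A,B)$ with slot set $S$, put
\[s(S)=\det(h_{b-a})_{a\in A,\,b\in B}.\]
By the Jacobi--Trudi formula, $s(S)=s_F$ if the code describes $F$. The entries with $b\le k<a$ vanish. Hence $s(S)=0$ if some $d(k)<0$, and if $d(k)=0$, then $s(S)$ is the product of the determinants belonging to the positions $[0,k]$ and $[k+1,N]$.

\begin{lemma}\label{scalar}
Proportional skew Schur functions are equal.
\end{lemma}

\begin{proof}
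The tableau whose columns all read $1,2,3,\dots$ is entrywise minimal, so no other semistandard tableau of its shape has the same content. Thus each function has nonnegative integer coefficients, one of which is $1$. The ratio and its inverse are therefore positive integers.
\end{proof}

\subsection{Composition}

The following definitions are from \cite[Section 3]{MvW}. Let $E$ be a connected diagram. A diagram $W$ \emph{lies in the bottom} (respectively \emph{top}) of $E$ if it appears as a connected subdiagram containing the southwesternmost (respectively northeasternmost) cell. If it lies in both, we write $E=WOW$, where $O$ is the complement of the two copies. We allow $W=\varnothing$. Its two copies are then the west edge of the first cell and the east edge of the last cell, and we give it the code $(\{0\},\{0\})$ of length $0$.

Let $w$ be the number of diagonals of $W$, and let $\tv=(g,m)$ be the translation taking the bottom copy to the top copy. Then $E$ has $g+w$ diagonals. Put
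\[E^{(0)}=W,\qquad E^{(k)}=\bigcup_{j=0}^{k-1}(E+j\tv),\qquad \Eb=\bigcup_{j\in\Z}(E+j\tv).\]
The \emph{core} of a diagram $F$, denoted $\widetilde F$, consists of the cells whose southeast neighbor also lies in $F$. Let $\Ob$ be the core of $O$. Let $\Wb$ consist of the cells $u$ in the core of $\Eb$ such that $u$ or its southeast neighbor lies in the bottom copy of $W$ in $E$. The hypotheses are as follows.
\begin{enumerate}[I.]
\item No diagram strictly containing $W$ and occupying the same diagonals lies in the top and bottom of $E$.
\item The two copies of $W$ are separated by at least one diagonal, that is, $g>w$.
\item The complement in $E$ of either copy of $W$ is a connected skew diagram.
\item In $\Eb$, no copy of $\Ob$ is adjacent to a copy of $\Wb$.
\end{enumerate}
They are preserved by rotation and by reflection.

The bottom copy of $W$ is attached \emph{horizontally} or \emph{vertically} according to whether it contains the cell west or south of the southwesternmost cell of $O$. The top copy is treated in the same way after rotating. There are four cases: (a) both copies are attached horizontally, which includes $W=\varnothing$; (b) both vertically; (c) the bottom horizontally and the top vertically; (d) the reverse.

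\begin{defn}\label{composition}
Let $D$ be a connected diagram. The \emph{composition} $D\circ_W E$ is the union of the following translates.
\begin{itemize}
\item In case (a), the cell $(j,i)$ of $D$ contributes $E+j\tv+(0,i-1)$. In case (b), it contributes $E+j\tv-(0,i-1)$.
\item In case (c), number the cells on each diagonal of $D$ by $l=0,1,\dots$ from the northwest. Cell $l$ on diagonal $j$ contributes $E+j\tv-(0,l)$. If it is directly north of cell $l$ on diagonal $j-1$, it also contributes $W+j\tv-(0,l+1)$.
\item Case (d) is like case (c), except that cells are numbered from the southeast, and the vectors $(0,l)$ and $(0,l+1)$ are added.
\end{itemize}
\end{defn}

These are the gluing rules of \cite{MvW} written in coordinates. It is immediate from them that $(D\circ_W E)^*=D^*\circ_{W^*}E^*$, and that $D\circ_W E=E^{(k)}$ when $D$ is a row of length $k$.

Hypothesis V requires, in cases (a) and (b), that one of the copies of $W$ have only one cell adjacent to $O$. We will never assume it.

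\section{Irreducibility of $s_F$}

In this section, $F$ is a connected diagram with $N$ diagonals and code $(A,B)$.

\subsection{The largest power sum}

The functional $\eta$ of \cite{LW} vanishes on products of nonconstant homogeneous elements and sends $p_N$ to $N$. On $\Lambda$, applying it to the degree $N$ part of one factor of the coproduct gives the derivation $N\,\partial/\partial p_N$. We need the following extreme case of the Murnaghan--Nakayama rule.

\begin{lemma}\label{top}
The function $s_F$ is a polynomial in $p_1,\dots,p_N$ of degree exactly $1$ in $p_N$, and $N\,\partial s_F/\partial p_N=\pm s_{\widetilde F}$.
\end{lemma}

\begin{proof}
Every entry $h_{b-a}$ has $b-a\le N$, with equality only for $(a,b)=(0,N)$. The complementary minor belongs to the code $(A\setminus\{0\},B\setminus\{N\})$, which describes $\widetilde F$. Finally, $h_N-p_N/N$ is a polynomial in $p_1,\dots,p_{N-1}$.
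\end{proof}

In particular, equivalent connected diagrams have the same number of diagonals.

\subsection{The zero set}

Identify a point $(h_1,\dots,h_N)\in\C^N$ with the unit
\[H=1+h_1x+\dots+h_Nx^N\in\C[x]/(x^{N+1}),\]
and let $Z_F\subseteq\C^N$ be the zero set of $s_F$.

Given a pair $(\phi,\psi)$ of elements of $\C[x]/(x^{N+1})$, place the coefficient of $x^k$ in $\phi$ in the slot $k^+$, and the coefficient of $x^k$ in $\psi$ in the slot $k^-$. Let $X_F$ be the set of pairs supported on $S_F$ with $\phi(0)=\psi(0)=1$. This is an affine space of dimension $N-1$.

\begin{thm}\label{zeros}
The polynomial $s_F$ is irreducible. The quotients $\psi/\phi$ with $(\phi,\psi)\in X_F$ lie in $Z_F$ and include a dense open subset of $Z_F$.
\end{thm}

\begin{proof}
The matrix $(h_{b-a})$ is singular at $H$ if and only if there is a nonzero $\phi$ supported on $A$ such that $\psi=H\phi$ has no term $x^b$ with $b\in B$. These conditions say that $(\phi,\psi)$ is supported on $S_F$. The lowest terms of $\phi$ and $\psi$ agree, so after scaling both are $x^v$ for some $v\le N$. Let $Z_v$ be the set of points $H$ admitting such a pair.

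The pair determines $H$ modulo $x^{N+1-v}$, and the other $v$ coefficients of $H$ are arbitrary. There are $N+1-v-d_F(v-1)$ slots of $S_F$ in $[v,N]$, two of which hold the value $1$. Hence $Z_v$, if nonempty, is the image of an affine space of dimension $N-1-d_F(v-1)$. As $F$ is connected, this is less than $N-1$ for $v\geq1$.

Every component of the hypersurface $Z_F=\bigcup_vZ_v$ has dimension $N-1$. Therefore $Z_F$ is the closure of $Z_0$ and is irreducible. Being constructible, $Z_0$ contains a dense open subset of $Z_F$. It also follows that $s_F$ is a scalar times a power of an irreducible polynomial, and by Lemma~\ref{top} the exponent is $1$.
\end{proof}

\begin{cor}\label{criterion}
Let $F$ and $F'$ be connected diagrams with $N$ diagonals. Suppose that for each $(\phi,\psi)$ in a dense subset of $X_F$, there is a unit $\rho$ with $(\rho\phi,\rho\psi)\in X_{F'}$. Then $F\sim F'$.
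\end{cor}

\begin{proof}
By Theorem~\ref{zeros}, $Z_F\subseteq Z_{F'}$. Since $s_F$ and $s_{F'}$ are irreducible, they are proportional, so Lemma~\ref{scalar} applies.
\end{proof}

\section{Periodic diagrams}

We now look for diagrams to which Corollary~\ref{criterion} applies with $\rho$ a polynomial in $x^g$. A \emph{track} modulo $g$ consists of all slots in $[0,N]$ with a given sign and a given position modulo $g$. Multiplication by a polynomial in $x^g$ acts on each track separately.

\begin{defn}
A \emph{pattern} $\Pi$ of period $g$ consists of an integer $w$ with $0\le w<g$; a set $R$ of $g-1$ slots in $[0,g-1]$, exactly $w$ of which lie in $[0,w]$; and distinct slots $\tau,\sigma\notin R$ with positions $\alpha,\beta\in[0,w]$. We require that $\delta(k)=|R\cap[0,k]|-k-1$ satisfy
\begin{equation}\label{pattern}
\delta(k)+[k\geq\alpha]+[k\geq\beta]\geq1\quad(0\le k<g),\qquad\delta(k)\geq0\quad(0\le k<w).
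\end{equation}
For a code $(P,Q)$ of length $n$, let $N=ng+w$ and define a set of $N+1$ slots by
\[S(P,Q)=\big((R+g\Z)\cap[0,N]\big)\cup\{\tau+ga:a\in P\}\cup\{\sigma+gc:c\in[0,n]\setminus Q\}.\]
\end{defn}

Thus the slot set of $(P,Q)$ is written into two tracks, and every other track is full or empty. If $(P,Q)$ has depth $d$, then for $0\le k<g$ the depth of $S(P,Q)$ at $jg+k$ is
\begin{equation}\label{depth}
d(j-1)+\delta(k)+[j\in P][k\geq\alpha]+[j\notin Q][k\geq\beta].
\end{equation}

\begin{lemma}
If $D$ is connected, then $S(A_D,B_D)$ is the slot set of a connected diagram.
\end{lemma}

\begin{proof}
We check that \eqref{depth} is positive when $jg+k<N$. For $j=0$, this is the first condition in \eqref{pattern}. For $j\geq1$ and $k<w$, it is at least $d_D(j-1)\geq1$. For $k\geq w$, we have $j<n$, and it equals $d_D(j)+1+\delta(k)\geq d_D(j)\geq1$.
\end{proof}

We call this diagram the \emph{periodic diagram} $D[\Pi]$. Observe that \eqref{pattern} says exactly that the construction gives a connected diagram when $D$ is a single cell $\square$.

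\begin{thm}\label{periodic}
Let $\Pi$ be a pattern, and let $D$ and $D'$ be connected. If $D\sim D'$, then $D[\Pi]\sim D'[\Pi]$.
\end{thm}

\begin{proof}
By Lemma~\ref{top}, $D$ and $D'$ have the same number $n$ of diagonals. Let $(\phi,\psi)\in X_{D[\Pi]}$. Define $f_1,f_2\in\C[y]/(y^{n+1})$ by letting their coefficients of $y^j$ be the entries in the slots $\tau+gj$ and $\sigma+gj$, respectively. On the open set where $f_1(0)f_2(0)\neq0$, the map
\[(\phi,\psi)\mapsto\big(f_1/f_1(0),\,f_2/f_2(0)\big)\]
is a surjection onto $X_D$.

Since $Z_D=Z_{D'}$, Theorem~\ref{zeros} shows that a generic pair in $X_D$ has the same quotient as some pair in $X_{D'}$. Hence for generic $(\phi,\psi)$ there is $\rho(y)$ with $\rho(0)=1$ such that $(\rho f_1,\rho f_2)$ is supported on $S_{D'}$.

Now multiply $\phi$ and $\psi$ by $\rho(x^g)$. Empty tracks stay empty, and full tracks impose no condition. The tracks of $\tau$ and $\sigma$ have exactly $n+1$ slots each, and they now hold $\rho f_1$ and $\rho f_2$. The new pair therefore lies in $X_{D'[\Pi]}$, and the result follows from Corollary~\ref{criterion}.
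\end{proof}

\begin{example}\label{main example}
Take $g=5$, $w=2$, $R=\{0^+,0^-,3^+,4^-\}$, $\tau=1^+$, and $\sigma=1^-$. The diagram $D=(3,1)$ has code $(\{0,1\},\{1,4\})$, and $D^*$ has code $(\{0,3\},\{3,4\})$. Theorem~\ref{periodic} shows that the diagrams
\begin{align*}
D[\Pi]&=(12,12,10,10,7,7,4,4,4,2,2)/(10,9,7,6,4,3,2,2,1),\\
D^*[\Pi]&=(12,12,10,10,10,8,8,5,5,2,2)/(10,9,8,8,7,5,4,2,1)
\end{align*}
are equivalent.
\end{example}

\section{Compositions of skew diagrams}

In this section, we show that compositions and periodic diagrams are the same thing.

\subsection{The pattern of a composition}

Let $E=WOW$ satisfy Hypotheses I--IV. We first show that each end of $E$ differs from $W$ in a single slot.

\begin{lemma}\label{ends}
There are slots $\tau\in S_W$ and $\sigma\notin S_W$ with positions $\alpha,\beta\in[0,w]$ such that
\[S_E\cap[0,w]=S_W\cup\{\sigma\},\qquad S_E\cap[g,g+w]=(S_W\setminus\{\tau\})+g.\]
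The signs of $(\tau,\sigma)$ in cases (a), (b), (c), (d) are $(+,-)$, $(-,+)$, $(-,-)$, $(+,+)$, respectively. In cases (c) and (d), $\alpha<\beta$.
\end{lemma}

\begin{proof}
If $W=\varnothing$, take $\tau=0^+$ and $\sigma=0^-$. Now let $w\geq1$, identify $W$ with its bottom copy, and suppose this copy is attached horizontally. By III, $E\setminus W$ is a connected skew diagram. By II, it agrees with $O$ on diagonals $0,\dots,w$, and its first diagonal is some $\beta\in[1,w]$. Its only cell on that diagonal is directly east of a cell of $W$. Hence $\beta\in B_W$, and this cell has height $B_W(\beta)$.

We claim that for $\beta\le k\le w$, the cells of $O$ on diagonal $k$ have height at most $B_W(k)$. If this holds for $k-1$, then the heights on diagonal $k$ are at most $B_W(k-1)+1\le A_W(k)$. The claim follows because the cells are not in $W$. Consequently $A_E(k)=A_W(k)$ for $k\le w$, and $O$ has $e(k)=B_W(k)-B_E(k)$ cells on diagonal $k$.

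Suppose that $e(k)\geq2$ for some $k\le w$, and take the least such $k$. Then $k>\beta$ and $k\in B_W$. The cell $(k,B_W(k))$ lies in $\Ob$. Its west neighbor $(k-1,B_W(k-1)+1)$ lies in $W$ and has its southeast neighbor in $O$, so it lies in $\Wb$. This contradicts IV. Thus $e(k)=[k\geq\beta]$, which is the first identity with $\sigma=\beta^-$.

Reflection gives the vertical case, with $\sigma=\beta^+$. Rotation sends a code $(A,B)$ of length $N$ to $(N-B,N-A)$, so applying the first identity to $E^*$ gives the second.

In cases (c) and (d), the distinct slots $\tau$ and $\sigma$ have the same sign, so $\alpha\neq\beta$. If $\beta<\alpha$, then $(S_W\cup\{\sigma\})\setminus\{\tau\}$ describes $W$ with one more cell on each of the diagonals $\beta,\dots,\alpha-1$. By the two identities, this diagram lies in the bottom and top of $E$, contradicting I.
\end{proof}

Let $R=(S_E\cap[0,g-1])\setminus\{\tau,\sigma\}$. By Lemma~\ref{ends} and the connectedness of $E$, the data $(w,R,\tau,\sigma)$ form a pattern $\Pi$ with $E=\square[\Pi]$. We call it the \emph{pattern of} $(E,W)$.

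\begin{thm}\label{dictionary}
For every connected diagram $D$, we have $D\circ_W E=D[\Pi]$.
\end{thm}

\begin{proof}
We compute the heights of the cells of $D\circ_W E$ on diagonal $jg+k$, after subtracting $jm$. They will form an interval $L<i\le U$. The code is then given by the positions at which $U$ and $L$ increase. For $w\le k<g$, only the cells on diagonal $j$ of $D$ contribute, and for $0\le k<w$, those on diagonals $j-1$ and $j$ contribute.

In case (a), Lemma~\ref{ends} gives, for $-1\le k\le w$,
\begin{align*}
A_E(k)&=A_W(k),&A_E(g+k)&=m+A_W(k)+[k<\alpha],\\
B_E(k)&=B_W(k)-[k\geq\beta],&B_E(g+k)&=m+B_W(k).
\end{align*}
For $w\le k<g$, we get $U=A_E(k)+A_D(j)-1$ and $L=B_E(k)+B_D(j)$. For $0\le k<w$, each contributing copy of $E$ contains a translate of the nonempty diagonal $k$ of $W$. These translates have consecutive offsets because $D$ is connected, so the union is an interval. Its bounds are
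\begin{align*}
U&=A_W(k)+A_D(j-1)-1+\max\big([j\in A_D],[k<\alpha]\big),\\
L&=B_W(k)+B_D(j)-\max\big([j\in B_D],[k\geq\beta]\big).
\end{align*}
At $k=-1$ and $k=w$, these expressions agree with the previous ones, and they give $U=L$ just beyond the two ends of the diagram.

It follows that the slots in $jg+[w+1,g-1]$ are translates of those of $E$. On $jg+[0,w]$, the bound $U$ increases at the translates of $A_W$, with $\alpha$ omitted if $j\notin A_D$. The bound $L$ increases at the translates of $B_W$, with $\beta$ omitted if $j\notin B_D$. Since $\tau=\alpha^+$ and $\sigma=\beta^-$, the slot set is $S(A_D,B_D)$.

In case (c), the formulas for the top of $E$ become
\[A_E(g+k)=m+A_W(k),\qquad B_E(g+k)=m+B_W(k)-[k<\alpha].\]
Put $e=d_D(j-1)$ and $e'=d_D(j)$. For $w\le k<g$, we get $U=A_E(k)$ and $L=B_E(k)-e'+1$. For $0\le k<w$, we get $U=A_W(k)$ and
\begin{align*}
B_W(k)-L&=\max\big(e'-1+[k\geq\beta],\ e-1+[k<\alpha],\ [j\in A_D]\min(e,e')\big)\\
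&=e-1+\max\big([j\in A_D],[k<\alpha]\big)+[j\notin B_D][k\geq\beta].
\end{align*}
The third entry of the first maximum comes from the extra copies of $W$. The second equality is checked in the four cases for $[j\in A_D]$ and $[j\in B_D]$, using $e'-e=[j\in A_D]-[j\in B_D]$ and $\alpha<\beta$. As before, the last expression is also correct at $k=-1$ and $k=w$. Thus $L$ increases at the translates of $B_W$, with $\alpha$ added if $j\notin A_D$ and $\beta$ omitted if $j\notin B_D$. Since $\tau=\alpha^-$ and $\sigma=\beta^-$, the slot set is again $S(A_D,B_D)$.

Reflection turns case (b) into case (a), with the same $D$. It turns case (d) into case (c), except that the extra copies of $W$ now occur when $j\in B_D$ instead of $j\in A_D$. These conditions differ only if $e\neq e'$, and then the entry $\min(e,e')$ does not affect the maximum.
\end{proof}

\subsection{Equivalences}

We can now prove \cite[Theorems 3.31 and 5.3]{MvW} without Hypothesis V.

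\begin{thm}\label{main}
Let $E=WOW$ satisfy Hypotheses I--IV, and let $D\sim D'$ be connected. Then
\[D'\circ_W E\ \sim\ D\circ_W E\ \sim\ D\circ_{W^*}E^*.\]
\end{thm}

\begin{proof}
The first equivalence follows from Theorems~\ref{periodic} and \ref{dictionary}. Taking $D'=D^*$ and rotating gives the second.
\end{proof}

\begin{cor}
Let $E_1$ be connected, let $E_i=W_iO_iW_i$ satisfy Hypotheses I--IV for $2\le i\le r$, and let
\[F=(\cdots(E_1\circ_{W_2}E_2)\circ_{W_3}\cdots)\circ_{W_r}E_r.\]
Rotating any set of the factors, together with their diagrams $W_i$, gives a diagram equivalent to $F$. If $\kappa$ of the factors satisfy $E_i\neq E_i^*$, then the equivalence class of $F$ has at least $2^\kappa$ elements.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{main} by induction on $r$. For fixed $g$ and $w$, the slots of $D\circ_W E$ in the first $g$ and last $w+1$ positions determine $E$. Once $E$ and $W$ are known, the tracks of $\tau$ and $\sigma$ determine $D$. By induction, different subsets of the $\kappa$ factors give different diagrams.
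\end{proof}

\begin{example}
The pattern in Example~\ref{main example} is that of $E=(4,4,2,2)/(2,1)$ and $W=(1,1)$. This is case (a), and both cells of both copies of $W$ are adjacent to $O$, so Hypothesis V fails. The equivalence is not covered by \cite{Yeats} either, since $(3,1)$ is not a rectangle with one corner removed.
\end{example}

\subsection{Recognizing compositions}

Theorem~\ref{dictionary} has a converse, which replaces Hypotheses I--IV by one condition on the slot set.

\begin{thm}\label{recognition}
Let $F$ be connected with $N$ diagonals, and let $1\le g\le N$. Then $F=D\circ_W E$ for some connected $D$ and some $E=WOW$ satisfying Hypotheses I--IV with period $g$ if and only if all but two of the tracks modulo $g$ are contained in or disjoint from $S_F$.
\end{thm}

\begin{proof}
One direction is Theorem~\ref{dictionary}. For the other, note that $S_F$ contains $g+d_F(g-1)\geq g+1$ first slots of tracks and $g-d_F(N-g)\le g-1$ last slots. Hence exactly $g-1$ tracks are full, and $S_F$ contains the first slot but not the last slot of each exceptional track. Let $R$ be the set of first slots of the full tracks, and let $\tau,\sigma$ be those of the exceptional tracks.

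Write $N=ng+w$ with $0\le w<g$. Counting the slots in $[ng,N]$ gives
\[|R\cap[0,w]|=w+1-d_F(ng-1)\le w,\]
while $|S_F\cap[0,w]|\geq w+2$. Therefore $|R\cap[0,w]|=w$, and $\tau,\sigma$ lie in $[0,w]$. So $S_F=S(P,Q)$ for a code $(P,Q)$ of length $n$. By \eqref{depth}, its depth at $j$ is $d_F(jg+w)$, so it describes a connected diagram $D$. The cases $j=0$ and $j=n$ of \eqref{depth} give \eqref{pattern}. Thus $F=D[\Pi]$.

It remains to show that $\Pi$ is the pattern of some $(E,W)$. Let $E=\square[\Pi]$. We may interchange $\tau$ and $\sigma$ at the cost of reflecting $D$. If $w=0$, arrange that $\tau=0^+$ and take $W=\varnothing$. Otherwise, arrange that $\alpha\le\beta$, and let $W$ have slot set $(R\cap[0,w])\cup\{\tau\}$. It is connected by \eqref{pattern}, so $\alpha<w$ and $\beta>0$.

The identities of Lemma~\ref{ends} hold by construction. They say that on diagonals $0,\dots,w$, the diagram $E$ consists of $W$ and a ribbon along one side of it on diagonals $\beta,\dots,w$. Likewise, from diagonal $g-1$ on, it consists of a copy of $W$ and a ribbon on diagonals $g-1,\dots,g+\alpha-1$. Hence $W$ lies in the bottom and top of $E$, and II and III hold. Since $\alpha\le\beta$, we have $\min(d_E(k),d_E(g+k))=d_W(k)$ for $0\le k<w$, which gives I. Finally, $\Wb$ lies on diagonals in $[0,w-1]$ and $\Ob$ on diagonals in $[w+1,g-2]$, which gives IV.
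\end{proof}

\section{A determinantal formula}

We now prove the identity of \cite[Conjecture 3.26]{MvW}. Under Hypothesis V, it is obtained in \cite{MvW} by applying Sylvester's identity to a Hamel--Goulden matrix. Theorem~\ref{dictionary} lets us work with the Jacobi--Trudi matrix instead, so no ribbon decomposition is needed. The linear algebra below is the classical argument behind the identities of Sylvester and Bazin. (See \cite{KimYoo} for other applications of the latter to Schur functions.)

\begin{thm}\label{formula}
Let $E=WOW$ satisfy Hypotheses I--IV. Let $D$ be connected with $\ell$ rows, $c$ columns, and code $(\{a_1<\dots<a_\ell\},\{b_1<\dots<b_\ell\})$. Then
\[s_{D\circ_W E}\;s_{\Wb}^{\,|D|-c}\;s_{\Ob}^{\,|\widetilde D|}=\chi\cdot\det\big(s_{E^{(b_j-a_i)}}\big)_{i,j=1}^{\ell},\]
where entries with $b_j<a_i$ are $0$. Here $\chi=1$ in cases (a) and (b), and $\chi=(-1)^{|\{i<j\,:\,a_j\le b_i\}|}$ in cases (c) and (d).
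\end{thm}

\begin{proof}
Let $\Pi$ be the pattern of $(E,W)$, let $n=\ell+c-1$ be the number of diagonals of $D$, and let $N=ng+w$.

We first evaluate $s(S(P,Q))$ when $|P|\le1$. The slots of $\Eb$ are $(R\cup\{\sigma\})+g\Z$. By Lemma~\ref{ends}, $\Eb$ has one cell on each of the diagonals $-1$, $w$, and $g-1$. On a diagonal of $W$, it has at most one further cell on each side of $W$. Hence $\Wb$ is the part of the core of $\Eb$ on diagonals $[0,w-1]$, and $\Ob$ is the part on diagonals $[w,g-1]$. Passing to the core raises the lower boundary by one and does not change the slots. So $\Wb$ is described by $(R\cap[0,w])\cup\{\sigma\}$, and $\Ob$ by $R\cap[w+1,g-1]$. Put $S_0=S(\varnothing,\varnothing)$. Factoring at positions of depth $0$ gives
\begin{equation}\label{entries}
s(S_0)=s_{\Wb}^{\,n+1}s_{\Ob}^{\,n},\qquad
\frac{s(S(\{a\},\{b\}))}{s(S_0)}=q_{b-a},\qquad\text{where }q_k=\frac{s_{E^{(k)}}}{s_{\Wb}^{\,k+1}s_{\Ob}^{\,k}}.
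\end{equation}
If $b<a$, the depth at $bg+w$ is negative, so \eqref{entries} also holds with $q_k=0$ for $k<0$.

Next, let $K$ be the fraction field of $\Lambda$, and let $H=\sum_k h_kx^k$. Associate to the slots $k^+$ and $k^-$ the vectors $x^kH$ and $x^k$ in $K[x]/(x^{N+1})$. Order the slots with the positive ones first, and then by position. By Laplace expansion, the vectors of a slot set $S$ with code $(A,B)$ have determinant
\begin{equation}\label{laplace}
(-1)^{\binom{|B|}{2}+\sum_{b\in B}b}\,s(S).
\end{equation}
In particular, the vectors of $S_0$ form a basis. Let $\gamma_{ab}$ be the coefficient of the vector of $\sigma+gb$ when the vector of $\tau+ga$ is expanded in this basis.

Let $(P,Q)$ range over all codes of length $n$, and put $r=|P|$. Call a sign depending on $(P,Q)$ \emph{simple} if it has the form $\epsilon\prod_{a\in P}\epsilon_a\prod_{b\in Q}\epsilon'_b$. List the vectors of $S=S(P,Q)$ with the track of $\tau$ first, then the track of $\sigma$, then the rest, and list $S_0$ in the same way. The determinant of the first list with respect to the second is
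\[(-1)^{\binom r2+\sum_{b\in Q}b}\det(\gamma_{ab})_{a\in P,\,b\in Q}.\]
When we restore the original order, the inversions involving the remaining slots contribute a simple sign, since those slots do not depend on $(P,Q)$. The sign $(-1)^{\sum_{b\in B}b}$ in \eqref{laplace} is also simple. Thus, up to a simple sign,
\[\frac{s(S)}{s(S_0)}=(-1)^{\iota+\binom r2+\binom{|B|}2}\det(\gamma_{ab})_{a\in P,\,b\in Q},\]
where $\iota$ counts the pairs $a\in P$, $b\in[0,n]\setminus Q$ such that $\tau+ga$ comes after $\sigma+gb$.

In case (a), $\iota=0$ and $|B|-r$ is constant. In case (b), $\iota=r(n+1-r)\equiv nr\pmod 2$ and $|B|+r$ is constant. In both, the displayed sign is simple, and we put $\chi(P,Q)=1$. In cases (c) and (d), $|B|$ is constant, and $\alpha<\beta$ gives $\iota=\sum_{a\in P}(a-|\{b\in Q:b<a\}|)$. The displayed sign is then a simple sign times
\[\chi(P,Q)=(-1)^{\binom r2+|\{(a,b)\in P\times Q\,:\,b<a\}|}.\]
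In every case, therefore,
\[\frac{s(S(P,Q))}{s(S_0)}=\epsilon\,\chi(P,Q)\det(\epsilon_a\epsilon'_b\gamma_{ab})_{a\in P,\,b\in Q}\]
for suitable signs $\epsilon,\epsilon_a,\epsilon'_b$. Taking $r=0$ gives $\epsilon=1$. Taking $r=1$ and using \eqref{entries} gives $\epsilon_a\epsilon'_b\gamma_{ab}=q_{b-a}$, since $\chi(\{a\},\{b\})=1$ when $a\le b$. For the code of $D$ we have $\chi(P,Q)=\chi$, so Theorem~\ref{dictionary} yields
\begin{equation}\label{toeplitz}
s_{D\circ_W E}=\chi\,s_{\Wb}^{\,n+1}s_{\Ob}^{\,n}\det(q_{b_j-a_i}).
\end{equation}
Every term of this determinant has denominator $s_{\Wb}^{\,|D|+\ell}s_{\Ob}^{\,|D|}$. The result follows because $|D|+\ell-n-1=|D|-c$ and $|D|-n=|\widetilde D|$.
\end{proof}

The formula gives a second proof of Theorem~\ref{main}, and it also shows that $E$ can be canceled.

\begin{cor}
Let $E=WOW$ satisfy Hypotheses I--IV, and let $D$ and $D'$ be connected. Then $D\circ_W E\sim D'\circ_W E$ if and only if $D\sim D'$.
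\end{cor}

\begin{proof}
Suppose the compositions are equivalent. By Lemma~\ref{top}, $D$ and $D'$ have the same number of diagonals. The field $L=\C(p_1,\dots,p_{g+w-1})$ contains $s_{\Wb}$, $s_{\Ob}$, and $q_0$. For $k\geq1$, the largest power sum in $q_k$ is $p_{gk+w}$, so the elements $q_k/q_0$ are algebraically independent over $L$. The determinant in \eqref{toeplitz} is $q_0^\ell$ times the image of $s_D$ under $h_k\mapsto q_k/q_0$. Hence $s_D$ and $s_{D'}$ are proportional, and they are equal by Lemma~\ref{scalar}. The other direction is Theorem~\ref{main}.
\end{proof}

Unlike Hypothesis V, Hypothesis IV cannot be dropped from Theorem~\ref{formula}.

\begin{example}
The diagrams $E=(4,4)$ and $W=(1,1)$ satisfy I--III but not IV. For $D=(1,1)$, the formula would read
\[s_{(6,6,4)/(2)}\,s_{(2)}=s_{(4,4)}^2-s_{(1,1)}\,s_{(7,7)}.\]
Differentiating with respect to $p_8$ and using Lemma~\ref{top} would give $s_{(5,3)/(2)}\,s_{(2)}=\pm s_{(1,1)}\,s_{(6)}$. All four factors are irreducible, so this contradicts unique factorization.
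\end{example}

If $F\sim F'$ are any connected diagrams, then Theorem~\ref{zeros} supplies a unit $\rho$ taking a generic pair in $X_F$ to a pair in $X_{F'}$. The proof of Theorem~\ref{periodic} suggests the following step toward the remaining direction of the classification.

\begin{quest}
Suppose that $F\sim F'$ are connected. After possibly replacing $F'$ by its rotation, must $\rho$ be a polynomial in $x^g$ for some $g\geq2$?
\end{quest}

\end{document}
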